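\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mV}{\mathrm{V}}
\newcommand{\GE}{\Gamma_{\mathrm{E}}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\LARGE\bf Sharp Fredholm criteria and limiting absorption\\[6pt]
for degenerate generalized impedance boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} We study the equation $-\Delta u+u=f$ in a bounded domain of $\R^d$, $d\ge2$, with the boundary condition $\partial_\nu u=-\mathrm{div}_\Gamma(g\nabla_\Gamma u)$, where $g$ may vanish and change sign. For two planar models with $|g|=|x|^\alpha$, Bourgeois and Chesnel proved that the problem is Fredholm if $\alpha<1$ and is not if $\alpha=1$. They conjectured that it is not Fredholm if $\alpha>1$. We prove this conjecture and compute the essential spectrum for every $\alpha\ge0$. More generally, we give necessary and sufficient conditions for the Fredholm property in any dimension, on curved boundaries, when $g$ behaves like a power of the distance to a submanifold of any codimension. For $\alpha=1$ the answer depends on the amplitude of $g$, and we find the thresholds. If $g$ and the boundary are of class $\mathscr C^1$ and the boundary is connected, the problem is Fredholm if and only if $g>0$ everywhere or $g\le0$ everywhere. Finally, for the planar models with $\alpha\ge1$, we show that the kernel is finite dimensional and that a limiting absorption principle holds when it is trivial.

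\section{Introduction}

A thin coating or a small deformation of a boundary is commonly replaced by a generalized impedance boundary condition (GIBC) of the form
\begin{equation}\label{gibc}
\partial_\nu u=-\mathrm{div}_\Gamma(g\nabla_\Gamma u),
\end{equation}
where $\nu$ is the outward unit normal and $\nabla_\Gamma$ is the tangential gradient. For a deformed Neumann boundary, the impedance $g$ is the profile of the deformation, so it has zeros and need not keep a fixed sign. Where $g>0$, the surface energy and the volume energy have opposite signs. If $g$ is a positive constant, the surface term dominates and the problem is still Fredholm \cite{BDHV,CCH}. If $g$ vanishes somewhere, the two energies compete near its zeros.

This competition was studied by Bourgeois and Chesnel \cite{BC}, whose article is our starting point. They work in dimension two, on a flat part of the boundary, with $g(x)=\mathbf 1_{x>0}\,x^\alpha$ or $g(x)=-\mathrm{sign}(x)|x|^\alpha$. They prove that the associated operator is Fredholm of index zero for $\alpha\in[0,1)$ and is not Fredholm for $\alpha=1$. The second proof uses singularities $r^{i\tau}\phi(\theta)$, which do not exist for $\alpha>1$. In \cite[\S9]{BC} they conjecture, with numerical evidence, that the Fredholm property also fails for $\alpha>1$. They leave open as well the case of curved boundaries and the three-dimensional problem, where $g$ may vanish at a point or along a line. To our knowledge, these questions have remained open.

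We answer them by classifying the points at which the Fredholm property is lost. Two effects appear which are not visible in the models of \cite{BC}. First, an impedance which vanishes linearly can give a Fredholm problem: for $g=c\,\mathbf 1_{x>0}\,x$ with $c>0$, this happens exactly when $c>\pi$. Second, the positive result for $g=-\mathrm{sign}(x)|x|^\alpha$ with $\alpha<1$ is specific to dimension two. We also show that the planar problems with $\alpha\ge1$ remain solvable in a weaker sense. If the operator is injective, the solutions with a small absorption converge as the absorption tends to zero, for every source term in $\mL^2$.

Several of our tools come from transmission problems with sign-changing coefficients. The positive results use T-coercivity and localization \cite{BCZ,BCC12}. The loss of the Fredholm property for opposite coefficients is known in that setting when the coefficients do not degenerate \cite{Ola,BCC12}. Weyl sequences built from oscillating singularities appear in \cite{BC,BZ}. Limiting absorption principles have been proved for corners of negative materials \cite{BCC13,Perfekt} and for a degenerate equation of plasma physics \cite{KP}; see also \cite{NP} for a singular Robin condition. Since separation of variables is not available for $\alpha>1$, we use instead the commutator method of Mourre \cite{Mourre}.

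The article is organized as follows. Section \ref{SecMain} contains the definitions and the statements. In Section \ref{SecTools} we localize the problem and prove some weighted inequalities. The positive and negative halves of the classification are established in Sections \ref{SecPos} and \ref{SecNeg}. Section \ref{SecPlanar} treats the planar models, and Section \ref{SecConcl} lists the remaining questions.

\section{Main results}\label{SecMain}

\subsection{Definition of the problems}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $g:\partial\Om\to\R$ be bounded. We assume that $\Gamma:=\{g\ne0\}$ is open in $\partial\Om$ and that $g$ is continuous on $\Gamma$. Set $g_\pm:=\max(\pm g,0)$ and
\[
\mV:=\{v\in\mH^1(\Om)\,|\,v|_\Gamma\in\mH^1_{\rm loc}(\Gamma),\ |g|^{1/2}\nabla_\Gamma v\in\mL^2(\Gamma)\},
\]
\[
P(u,v):=\int_\Om(\nabla u\cdot\nabla\overline v+u\overline v)+\int_\Gamma g_-\nabla_\Gamma u\cdot\nabla_\Gamma\overline v,\qquad
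N(u,v):=\int_\Gamma g_+\nabla_\Gamma u\cdot\nabla_\Gamma\overline v .
\]
We write $P(u)$ for $P(u,u)$, and likewise for the other forms. As in \cite[Proposition 2.1]{BC}, $\mV$ is a Hilbert space for the inner product $(\cdot,\cdot):=P+N$. Its norm is denoted by $\|\cdot\|$. For $f\in\mL^2(\Om)$, the weak form of $-\Delta u+u=f$ with the condition (\ref{gibc}) is
\begin{equation}\label{weak}
\begin{array}{|l}
\mbox{Find }u\in\mV\mbox{ such that for all }v\in\mV\\[3pt]
a(u,v):=P(u,v)-N(u,v)=\displaystyle\int_\Om f\overline v .
\end{array}
\end{equation}
The identity $(Au,v)=a(u,v)$ defines a selfadjoint operator $A$ on $\mV$, with spectrum in $[-1,1]$.

A \emph{Weyl sequence} is a sequence such that $\|u_n\|=1$, $u_n\rightharpoonup0$ and $\|Au_n\|\to0$. By Weyl's criterion, $A$ is Fredholm if and only if there is no Weyl sequence, and its index is then zero. We call $p\in\overline\Om$ \emph{singular} if there is a Weyl sequence with $\mathrm{supp}\,u_n\subset B(p,\delta_n)$ and $\delta_n\to0$, and \emph{regular} otherwise. For such supports, the condition $u_n\rightharpoonup0$ is automatic. Lemma \ref{local} below shows that
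\[
A\mbox{ is Fredholm}\quad\Longleftrightarrow\quad\mbox{all the points of }\overline\Om\mbox{ are regular.}
\]
Interior points, and boundary points near which $g\le0$, are regular, since $a(u)=\|u\|^2$ for $u$ supported near them.

\medskip\noindent\textbf{The planar problem.} Here $d=2$, $\partial\Om$ contains $(-1,1)\times\{0\}$, and
\begin{equation}\label{planar}
g=c_1x^\alpha\mbox{ on }(0,1)\times\{0\},\qquad g=c_2|x|^\alpha\mbox{ on }(-1,0)\times\{0\},\qquad g=0\mbox{ elsewhere},
\end{equation}
with $\alpha\ge0$ and $c_1>0\ge c_2$. The two non-coercive operators of \cite{BC} correspond to $(c_1,c_2)=(1,0)$ and, after the reflection $x\mapsto-x$, to $(c_1,c_2)=(1,-1)$. We set $O:=(0,0)$.

\medskip\noindent\textbf{Local models.} For the general problem we use two families of pairs $(K,g_0)$. All amplitudes are real and all exponents are nonnegative.
\begin{itemize}
\item \emph{The wedge.} $K=\{(r\cos\theta,r\sin\theta,z)\,|\,r>0,\ 0<\theta<\om,\ z\in\R^{d-2}\}$ with $\om\in(0,2\pi)$. Its faces are $F_1=\{\theta=0\}$ and $F_2=\{\theta=\om\}$, and $g_0=c_jr^{\alpha_j}$ on $F_j$. When $c_j=0$ we take $\alpha_j=2$ by convention. A smooth boundary corresponds to $\om=\pi$.
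\item \emph{The model of codimension $k$, $2\le k\le d-1$.} $K=\{(x,y,z)\in\R^k\times(0,\infty)\times\R^{d-1-k}\}$ and $g_0=c|x|^\alpha$. Here we set $r=|(x,y)|$.
\end{itemize}
In both cases $\Sigma:=\{r=0\}$. A \emph{chart} at $p\in\partial\Om$ is a local $\mathscr C^1$ diffeomorphism $\Phi$ of $\R^d$ which maps $K$ onto $\Om$ near $0$, with $\Phi(0)=p$ and $d\Phi(0)$ orthogonal. We say that $p$ \emph{has the model} $(K,g_0)$ if, for some chart, $g\circ\Phi(X)=(1+o(1))g_0(X)$ as $X\to0$ in $\partial K\setminus\Sigma$. This allows curved boundaries, curved zero sets, and amplitudes which vary along the zero set.

\subsection{Statement of the results}

We begin with the planar problem.

\begin{theorem}\label{thmEss}
For the impedance (\ref{planar}), the essential spectrum of $A$ is
\[
\ess(A)=\begin{array}{|ll}
\{-1,1\}&\mbox{if }\alpha<1,\\[4pt]
\Big[-1,\dfrac{\pi-c_2-c_1}{\pi-c_2+c_1}\Big]\cup\{1\}&\mbox{if }\alpha=1,\\[10pt]
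{[-1,1]}&\mbox{if }\alpha>1.
\end{array}
\]
Hence $A$ is Fredholm if and only if $\alpha<1$, or $\alpha=1$ and $c_1+c_2>\pi$. In particular, the two operators of \cite{BC} are Fredholm if and only if $\alpha<1$.
\end{theorem}

This is a consequence of the following classification, which holds in every dimension.

\begin{theorem}\label{thmWedge}
Assume that $p$ has a wedge model, with the faces numbered so that $c_1\ge c_2$. Set $\tilde c_2=c_2$ if $\alpha_2=1$ and $\tilde c_2=0$ otherwise. Then $p$ is regular if and only if one of the following holds:
\begin{itemize}
\item[(R0)] $c_1\le0$;
\item[(R1)] $c_1,c_2>0$ and $\alpha_1,\alpha_2<1$;
\item[(R2)] $c_1>0\ge c_2$, $\alpha_1<1$, and either $d=2$ or $(\alpha_2,c_2)\ne(\alpha_1,-c_1)$;
\item[(R3)] $c_1>0\ge c_2$, $\alpha_1=1\le\alpha_2$ and $c_1+\tilde c_2>\om$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thmCodim}
Assume that $p$ has a model of codimension $k\ge2$ with $c>0$. Then $p$ is regular if and only if $\alpha<1$, or $\alpha=1$ and
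\[
c>\gamma_k:=\frac12\left(\frac{\GE((k+1)/4)}{\GE((k+3)/4)}\right)^2,
\]
where $\GE$ is Euler's Gamma function.
\end{theorem}

In dimension three, Theorem \ref{thmWedge} covers an impedance which vanishes on a curve. Theorem \ref{thmCodim} covers an isolated zero, with $\gamma_2\approx0.914$. For continuously differentiable impedances, no assumption on the zero set or on the rate of vanishing is needed.

\begin{theorem}\label{thmC1}
Assume that $\partial\Om$ and $g$ are of class $\mathscr C^1$ near $p\in\partial\Om$. Then $p$ is singular if and only if it belongs to the boundary of $\{g>0\}$ in $\partial\Om$. In particular, if $\partial\Om$ is connected and of class $\mathscr C^1$ and $g\in\mathscr C^1(\partial\Om)$, then $A$ is Fredholm if and only if $g>0$ everywhere or $g\le0$ everywhere.
\end{theorem}

Our last result describes what remains when the Fredholm property is lost. For $\mu\in\Cplx\setminus\{-1\}$, we have
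\begin{equation}\label{pencil}
((A-\lambda)u,v)=(1-\lambda)\big(P(u,v)-\mu N(u,v)\big),\qquad\lambda=\frac{\mu-1}{\mu+1}.
\end{equation}
So for $\mu\notin\R$ there is a unique $u^\mu\in\mV$ with $P(u^\mu,v)-\mu N(u^\mu,v)=\int_\Om f\overline v$ for all $v\in\mV$. It is the solution for the absorbing impedance $\mu g_+-g_-$.

\begin{theorem}\label{thmLAP}
Consider the impedance (\ref{planar}) with $\alpha>1$, or with $\alpha=1$ and $c_1+c_2\ne\pi$.
\begin{itemize}
\item[(i)] The kernel of $A$ has finite dimension. In some neighbourhood of $0$, $A$ has no nonzero eigenvalue and no singular continuous spectrum.
\item[(ii)] Assume that $A$ is injective. As $\mu\to1$ with $\pm\mathrm{Im}\,\mu>0$, the maps $f\mapsto u^\mu$ converge in the operator norm of $\mL^2(\Om)$ to bounded maps $f\mapsto u^\pm$. If $\zeta$ is smooth and vanishes near $O$, then $\zeta u^\mu\to\zeta u^\pm$ in $\mV$. The functions $u^\pm$ satisfy the identity in (\ref{weak}) for all $v\in\mV$ which vanish near $O$.
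\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thmLAP} applies to both operators of \cite{BC} for all $\alpha\ge1$. Together with Theorem \ref{thmEss}, it shows that their range is not closed. By (\ref{pencil}) and (i), for fixed $\alpha$ and $c_2$, the admissible amplitudes $c_1$ for which $A$ is not injective are isolated.
\end{remark}

\section{Localization and weighted inequalities}\label{SecTools}

Throughout, $\chi:\R\to[0,1]$ is smooth and even, equal to $1$ on $[-1/2,1/2]$ and supported in $(-1,1)$. We set $B_\delta:=B(0,\delta)$. The constants $C$ do not depend on $n$ or $\delta$, and we often omit the index $n$.

\subsection{Two abstract lemmas}

Multiplication by a real function $\zeta\in\mathscr C^\infty(\R^d)$ is bounded on $\mV$, and
\[
a(\zeta u,v)-a(u,\zeta v)=\int_\Om\nabla\zeta\cdot(u\nabla\overline v-\overline v\nabla u)-\int_\Gamma g\nabla_\Gamma\zeta\cdot(u\nabla_\Gamma\overline v-\overline v\nabla_\Gamma u).
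\]
This form is compact, because $\mV$ is mapped compactly into $\mL^2(\Om)$ and into $\mL^2(\partial\Om)$. Therefore
\begin{equation}\label{cut}
\|A(\zeta u_n)\|\to0\quad\mbox{for every Weyl sequence }(u_n).
\end{equation}

\begin{lemma}\label{local}
If a Weyl sequence is supported in a closed set $F\subset\overline\Om$, then $F$ contains a singular point. In particular, $A$ is Fredholm if and only if there is no singular point.
\end{lemma}
\begin{proof}
Fix $\delta>0$ and take a finite smooth partition of unity on $\overline\Om$ whose supports have diameter less than $\delta$. For one of its elements $\zeta$, the norm $\|\zeta u_n\|$ does not tend to zero. By (\ref{cut}), we obtain a point $p_\delta\in F$ and a unit vector $u$, supported in $B(p_\delta,\delta)$, with $\|Au\|\le\delta$. Any limit point of $p_\delta$ as $\delta\to0$ is singular.
\end{proof}

The next lemma is the T-coercivity argument of \cite{BCZ,BCC12}, written for sequences.

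\begin{lemma}\label{Tco}
Let $u_n,w_n\in\mV$ with $\|u_n\|=1$. Assume that there are $\kappa_1,\kappa_2\ge0$ with $\kappa_1+\kappa_2<1$ and
\[
P(w_n)\le\kappa_1^2N(u_n)+o(1),\qquad N(u_n-w_n)\le\kappa_2^2P(u_n)+o(1).
\]
Then $\|Au_n\|$ does not tend to zero.
\end{lemma}
\begin{proof}
The assumptions imply that $(w_n)$ is bounded. We have
\[
a(u,u-2w)=\|u\|^2-2P(u,w)-2N(u,u-w).
\]
Since $2\sqrt{P(u)N(u)}\le1$, the Cauchy--Schwarz inequality gives $|a(u,u-2w)|\ge1-\kappa_1-\kappa_2-o(1)$.
\end{proof}

\subsection{Reduction to the models}

Assume that $p$ has the model $(K,g_0)$, and identify functions near $p$ with their pullbacks by $\Phi$. All integrals in the model are taken over a small ball $B_\delta$. The elements of $\mV$ supported in $B_\delta$ are the functions of $\mH^1(K)$ with this support whose trace is in $\mH^1_{\rm loc}$ on $\{g_0\neq0\}\setminus\Sigma$ and has finite weighted energy there. No further condition arises if $\Phi(\Sigma)$ meets $\Gamma$. Indeed, a piecewise $\mH^1$ function which belongs to $\mH^{1/2}$ has no jump, and a submanifold of codimension at least two is removable for $\mH^1$.

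Set $D(u,v):=\int_K\nabla u\cdot\nabla\overline v$. Let $P_0$, $N_0$ and $a_0$ be the forms $P$, $N$ and $a$ of the pair $(K,g_0)$, without the term $u\overline v$. For $u\in\mV$ supported in $B_\delta$ and all $v\in\mV$,
\begin{equation}\label{freeze}
|(P-P_0)(u,v)|+|(N-N_0)(u,v)|\le\eps(\delta)\|u\|\,\|v\|,\qquad\lim_{\delta\to0}\eps(\delta)=0.
\end{equation}
This holds because the pulled back metric tends to the Euclidean one at $0$, $g\circ\Phi=(1+o(1))g_0$, and $\|u\|_{\mL^2}\le C\delta\|\nabla u\|_{\mL^2}$. So, for sequences with shrinking supports, we may compute with the model forms, both in Lemma \ref{Tco} and in the construction of Weyl sequences.

To treat the two models together, set $k=1$ and $S=(0,\om)$ for the wedge. For $k\ge2$, let $S$ be the half $\{y>0\}$ of the unit sphere of $\R^{k+1}$. Points of $K$ have coordinates $\sigma\in S$ and $(r,z)\in H:=(0,\infty)\times\R^{d-1-k}$. Put $\beta:=(k-1)/2$ and
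\[
e_\alpha(\varphi,\psi):=\int_Hr^\alpha\nabla\varphi\cdot\nabla\overline\psi\,drdz,\qquad m_\alpha(\varphi,\psi):=\int_Hr^{\alpha-2}\varphi\overline\psi\,drdz .
\]
With $v^\sigma$ the restriction of $v$ to a fixed $\sigma$, we have
\begin{equation}\label{polar}
D(u,v)=\int_S\Big(e_k(u^\sigma,v^\sigma)+m_k\big((\nabla_Su)^\sigma,(\nabla_Sv)^\sigma\big)\Big)\,d\sigma .
\end{equation}
In the wedge, $v_j$ denotes the trace of $v$ on $F_j$, seen as a function on $H$. Integrating $\partial_\theta v$ gives
\begin{equation}\label{jump}
m_1(v_1-v_2)\le\om D(v).
\end{equation}
If $\alpha<1$ and $e_\alpha(\varphi)<\infty$, then for almost every $z$ the function $\varphi(\cdot,z)$ is absolutely continuous up to $r=0$. If moreover $m_1(\varphi)<\infty$, it vanishes at $r=0$, and Hardy's inequality gives
\begin{equation}\label{hardy}
m_\alpha(\varphi)\le4(1-\alpha)^{-2}e_\alpha(\varphi).
\end{equation}

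\subsection{Liftings}

\begin{lemma}\label{lift}
In the wedge, let $\varphi_1,\varphi_2$ be supported in $B_\delta$ and set $\mathcal L(\varphi_1,\varphi_2):=(1-\theta/\om)\varphi_1+(\theta/\om)\varphi_2$. Then $D(\mathcal L(\varphi_1,\varphi_1))=\om\,e_1(\varphi_1)$. If $\alpha<1$ and $m_1(\varphi_1-\varphi_2)<\infty$, then
\[
D(\mathcal L(\varphi_1,\varphi_2))\le C\delta^{1-\alpha}\big(e_\alpha(\varphi_1)+e_\alpha(\varphi_2)\big).
\]
\end{lemma}
\begin{proof}
The identity follows from (\ref{polar}). The same formula bounds $D(\mathcal L(\varphi_1,\varphi_2))$ by $\om(e_1(\varphi_1)+e_1(\varphi_2))+\om^{-1}m_1(\varphi_1-\varphi_2)$. We conclude with $r\le\delta^{1-\alpha}r^\alpha$ and (\ref{hardy}).
\end{proof}

In higher codimension we need a lifting with the best constant. We work one spherical harmonic at a time, as is usual for sharp Hardy inequalities \cite{Yafaev}. A related inequality for spinors is \cite[Lemma 4.2]{ELS}.

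\begin{proposition}\label{sharp}
Let $k\ge2$. Every $\varphi\in\mH^1_{\rm loc}(\partial K\setminus\Sigma)$ supported in $B_\delta$ with $\int_{\partial K}|x||\nabla\varphi|^2<\infty$ is the trace of some $w\in\mH^1(K)$ supported in $B_\delta$ such that
\[
D(w)\le\gamma_k\int_{\partial K}|x|\,|\nabla\varphi|^2 .
\]
\end{proposition}
\begin{proof}
Let $\theta\in(0,\pi/2]$ be the latitude on $S$. Let $Y$ be a spherical harmonic of degree $l$ on $\partial S$, with eigenvalue $b_l:=l(l+k-2)$. The solution of $-\Delta_S\phi+\beta^2\phi=0$ with trace $Y$ is $Y\phi_l(\theta)$, where $\phi_l(0)=1$ and $\phi_l$ is proportional to
\[
\cos^l\theta\ {}_2F_1(s,s;2s+\tfrac12;\cos^2\theta),\qquad s=(l+\beta)/2 .
\]
By Gauss's connection formula, this last function equals
\[
\sqrt\pi\,\GE(2s+\tfrac12)\big(\GE(s+\tfrac12)^{-2}-2\theta\,\GE(s)^{-2}\big)+O(\theta^2)
\]
as $\theta\to0$. With $L(t):=2\GE((t+1)/2)^2/\GE(t/2)^2$, we obtain
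\begin{equation}\label{Lambda}
\Lambda_l:=\int_0^{\pi/2}\Big(\phi_l'^2+\Big(\beta^2+\frac{b_l}{\cos^2\theta}\Big)\phi_l^2\Big)\cos^{k-1}\theta\,d\theta=-\phi_l'(0)=L(l+\beta).
\end{equation}
Since $\phi_l$ minimizes this integral, $\Lambda_l$ increases with $l$. Since $L(t)L(t+1)=t^2$, we have $\Lambda_l\Lambda_{l+1}=(l+\beta)^2$, and so $\gamma_k=1/\Lambda_1=\Lambda_0/\beta^2$. We claim that
\begin{equation}\label{modes}
\Lambda_1\Lambda_l\le\beta^2+b_l=(l+\beta)^2-l\qquad\mbox{for all }l\ge0 .
\end{equation}
For $l=0$ this is an equality. For $l\ge2$ it follows from $\Lambda_1\Lambda_l\le\Lambda_{l-1}\Lambda_l=(l+\beta-1)^2$. For $l=1$ we need $\Lambda_1^2\le\beta^2+2\beta$. The function $\ln L$ is concave because the trigamma function decreases. Hence $L(t+1/2)\ge t$. If $k\ge3$, then $\beta\ge1$ and $\Lambda_1=(\beta+1)^2/\Lambda_2\le(\beta+1)^2/(\beta+3/2)\le\beta+3/5$, which suffices. If $k=2$, then $\Lambda_1=\frac9{25}\cdot\frac{49}{4\Lambda_4}\le\frac{441}{400}$, whose square is less than $5/4$. This proves (\ref{modes}).

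Thus $\Lambda_l\le\gamma_k(\beta^2+b_l)$. By (\ref{Lambda}), we also have $M_l:=\int_0^{\pi/2}\phi_l^2\cos^{k-1}\theta\,d\theta\le\Lambda_l/(\beta^2+b_l)\le\gamma_k$. Expand $\varphi=\sum_j\varphi_j(r,z)Y_j$ in orthonormal spherical harmonics of degrees $l_j$, and set $w:=\sum_j\varphi_jY_j\phi_{l_j}$. Hardy's inequality gives $E_j:=e_k(\varphi_j)-\beta^2m_k(\varphi_j)\ge0$. By orthogonality,
\[
D(w)=\sum_j\big(M_{l_j}E_j+\Lambda_{l_j}m_k(\varphi_j)\big)\le\gamma_k\sum_j\big(E_j+(\beta^2+b_{l_j})m_k(\varphi_j)\big)=\gamma_k\int_{\partial K}|x||\nabla\varphi|^2 .
\]
The same bound, applied to the tails, shows that the series converges in $\mH^1(K)$.
\end{proof}

\section{Regular points: the positive results}\label{SecPos}

In this section we prove that the conditions of Theorems \ref{thmWedge} and \ref{thmCodim} are sufficient. Let $u=u_n$ be unit vectors supported in $B_\delta$, with $\delta=\delta_n\to0$. It is enough to find $w=w_n$ as in Lemma \ref{Tco}.

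\begin{proof}[Proof of sufficiency in Theorem \ref{thmWedge}]
The case (R0) is immediate. For the others we use four choices of $w$. The radial lifting in (a) and the correction at the origin in (d) are adapted from \cite[Proposition 3.1 and \S6.1]{BC}.

\smallskip\noindent(a) Assume that $c_1>0\ge c_2$ and $\alpha_1\le\min(1,\alpha_2)$. Take $w=\mathcal L(u_1,u_1)$. Then $N_0(u-w)=0$ and
\[
P_0(w)=\om e_1(u_1)+|c_2|e_{\alpha_2}(u_1)\le\frac{\om\delta^{1-\alpha_1}+|c_2|\delta^{\alpha_2-\alpha_1}}{c_1}\,N_0(u).
\]
The limit of the fraction is less than one in the case (R3). The same is true in the case (R2) if $\alpha_1<\alpha_2$, or if $\alpha_1=\alpha_2$ and $|c_2|<c_1$.

\smallskip\noindent(b) Assume that $c_1>0>c_2$ and $\alpha_2\le\alpha_1<1$. Take $w=\mathcal L(u_1-u_2,0)$. By (\ref{jump}) and Lemma \ref{lift}, $P_0(w)=D(w)\le C\delta^{1-\alpha_1}$. The trace of $u-w$ on $F_1$ is $u_2$, so
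\[
N_0(u-w)=c_1e_{\alpha_1}(u_2)\le\frac{c_1}{|c_2|}\,\delta^{\alpha_1-\alpha_2}P_0(u).
\]
This settles (R2) if $\alpha_2<\alpha_1$, or if $\alpha_2=\alpha_1$ and $|c_2|>c_1$.

\smallskip\noindent(c) In the case (R1), take $w=\mathcal L(u_1,u_2)$. Then $N_0(u-w)=0$. Moreover $P_0(w)\to0$, by (\ref{jump}) and Lemma \ref{lift} with $\alpha=\max(\alpha_1,\alpha_2)$.

\smallskip\noindent(d) It remains to treat (R2) when $d=2$ and $(\alpha_2,c_2)=(\alpha_1,-c_1)$. Then $|u_1(r)-u_1(0)|^2\le Cr^{1-\alpha_1}$, and in particular $|u_1(0)|^2\le C\delta^{1-\alpha_1}$. Set $\varphi:=u_1-u_1(0)\chi(r/\sqrt\delta)$. We have $m_1(\varphi)<\infty$ and $e_{\alpha_1}(u_1-\varphi)\le C\delta^{(1-\alpha_1)/2}$. For $w=\mathcal L(\varphi,0)$, this gives $N_0(u-w)\to0$. Lemma \ref{lift}, applied in $B_{\sqrt\delta}$, gives $P_0(w)\to0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thmCodim}]
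Let $w$ be the lifting of $u|_{\partial K}$ given by Proposition \ref{sharp}. Then $N_0(u-w)=0$ and $P_0(w)\le(\gamma_k/c)\,\delta^{1-\alpha}N_0(u)$. So Lemma \ref{Tco} applies if $\alpha<1$, or if $\alpha=1$ and $c>\gamma_k$.
\end{proof}

\section{Singular points: the negative results}\label{SecNeg}

By (\ref{freeze}), $p$ is singular as soon as there are $u_n\ne0$ with shrinking supports such that
\begin{equation}\label{quasi}
|a_0(u_n,v)|\le o(1)\,\|u_n\|\,\|v\|\qquad\mbox{uniformly in }v\in\mV .
\end{equation}
We now drop the convention $c_1\ge c_2$. If none of (R0)--(R3) holds then, up to exchanging the faces, $c_1>0$ and we are in one of the following cases:
\begin{itemize}
\item[(S1)] $\alpha_1>1$;
\item[(S2)] $\alpha_1=1\le\alpha_2$, and either $\tilde c_2>0$ or $c_1+\tilde c_2\le\om$;
\item[(S3)] $\alpha_1=1>\alpha_2$;
\item[(S4)] $d\ge3$, $\alpha_1=\alpha_2<1$ and $c_2=-c_1$.
\end{itemize}
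For Theorem \ref{thmCodim} we must treat $\alpha>1$, and $\alpha=1$ with $c\le\gamma_k$.

\subsection{Surface waves -- case $\alpha>1$ and proof of Theorem \ref{thmC1}}

For a constant impedance $h>0$ on the boundary of $\{y>0\}$, the harmonic function $e^{(ix_1-y)/h}$ satisfies (\ref{gibc}). We truncate it in a ball which contains many wavelengths and in which $g$ is almost constant.

\begin{proposition}\label{packet}
Let $\Phi$ be a chart at $p$. Assume that there are $X_n\in\partial K$ and $\ell_n,h_n>0$ such that $K\cap B(X_n,\ell_n)$ is a half-ball and
\[
X_n\to0,\qquad\ell_n\to0,\qquad\frac{h_n}{\ell_n}\to0,\qquad\sup_{\partial K\cap B(X_n,\ell_n)}\Big|\frac{g\circ\Phi}{h_n}-1\Big|\to0 .
\]
Then $p$ is singular.
\end{proposition}
\begin{proof}
Use orthonormal coordinates $(x,y)\in\R^{d-1}\times(0,\infty)$ centred at $X_n$. For functions supported in the half-ball, (\ref{freeze}) holds with the constant $h$ in place of $g_0$. So it suffices to prove (\ref{quasi}) for this constant impedance. Set
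\[
U:=\chi(|(x,y)|/\ell)\,e^{(ix_1-y)/h},\qquad u:=h\,\partial_{x_1}U .
\]
Green's formula, followed by an integration by parts in $x_1$, gives
\[
a_0(u,v)=h\int_{y>0}\Delta U\,\partial_{x_1}\overline v-h\int_{y=0}(-\partial_yU+h\Delta_xU)\,\partial_{x_1}\overline v .
\]
In both integrands, the terms with no derivative of the cut-off cancel. Hence $|\Delta U|\le C(h\ell)^{-1}e^{-y/h}$ and $|-\partial_yU+h\Delta_xU|\le C\ell^{-1}$. The norm $\|v\|$ controls $\nabla v$ in $\mL^2$ of the half-ball, and $h^{1/2}\nabla_xv$ in $\mL^2$ of its flat side. Therefore
\[
|a_0(u,v)|\le C\,h^{1/2}\ell^{(d-3)/2}\|v\| .
\]
On the other hand, $|\partial_{x_1}u|=1/h$ for $y=0$ and $|x|<\ell/2$. So $\|u\|\ge C^{-1}h^{-1/2}\ell^{(d-1)/2}$. We obtain $|a_0(u,v)|\le C(h/\ell)\|u\|\|v\|$.
\end{proof}

Suppose that $g_0=cr^\alpha$ with $c>0$ and $\alpha>1$, on a face of the wedge or in the model of codimension $k$. Choose $X_n\to0$ there, at distance $r_n>0$ from $\Sigma$, and take $h_n=cr_n^\alpha$ and $\ell_n=r_n^{(1+\alpha)/2}$. Since $h_n/\ell_n\to0$ and $\ell_n/r_n\to0$, Proposition \ref{packet} applies. This settles (S1) and the case $\alpha>1$ of Theorem \ref{thmCodim}.

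\begin{proof}[Proof of Theorem \ref{thmC1}]
Take a chart defined on a half-space, and write $g$ for $g\circ\Phi$. If $p$ is not on the boundary of $\{g>0\}$, then either $g\le0$ near $p$, or $g(p)>0$ and (R1) holds with $\alpha_1=\alpha_2=0$. In both cases $p$ is regular. Now let $p$ be on this boundary, so that $g(0)=0$.

If $\nabla g(0)\ne0$, we rotate the coordinates so that $\nabla g(0)=(c,0,\dots,0)$ with $c>0$, and we take $g/c$ as a new first coordinate. This gives a chart in which $g=cx_1$. We are then in the case (S2) with $c_1+\tilde c_2=0$, which is treated in \S\ref{SubOsc}.

If $\nabla g(0)=0$, choose $X_n\to0$ with $h_n:=g(X_n)>0$, and set $\eta_n:=\sup_{|x|\le2|X_n|}|\nabla g|$. Then $\eta_n\to0$ and $h_n\le\eta_n|X_n|$. Take $\ell_n:=h_n/\sqrt{\eta_n}\le\sqrt{\eta_n}\,|X_n|$. For large $n$ we have $|g/h_n-1|\le\sqrt{\eta_n}$ in $B(X_n,\ell_n)$, and Proposition \ref{packet} applies.
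\end{proof}

\subsection{Oscillating singularities -- case $\alpha=1$}\label{SubOsc}

As in \cite[\S5]{BC}, we use functions which oscillate in $\ln r$.

\begin{lemma}\label{radial}
Let $k\ge1$, $\tau>0$ and $\xi:=\beta^2+\tau^2$. There are $\psi_n\in\mathscr C_0^\infty(H\cap B_{2/n})$ with $e_k(\psi_n)=1$ such that
\[
R_n(\varphi):=e_k(\psi_n,\varphi)-\xi\,m_k(\psi_n,\varphi)\quad\mbox{satisfies}\quad|R_n(\varphi)|\le\frac Cn\,e_k(\varphi)^{1/2}
\]
for all $\varphi\in\mH^1_{\rm loc}(H)$, the integrals being taken over $B_{2/n}$.
\end{lemma}
\begin{proof}
Set $t=\ln r$, $b:=\chi(t/n+2)\chi(n|z|)$ and $\psi:=e^{-2\beta t}\partial_t(e^{(\beta+i\tau)t}b)$. The factor in $z$ is omitted if $k=d-1$. Then
\[
m_k(\psi,\varphi)=-\int e^{(\beta+i\tau)t}\,b\,\partial_t\overline\varphi\,dtdz,\qquad e^{\beta t}\partial_t\psi=e^{i\tau t}(-\xi b+2i\tau\partial_tb+\partial_t^2b).
\]
It follows that
\[
e_k(\psi,\varphi)-\xi m_k(\psi,\varphi)=\int\Big(e^{(\beta+i\tau)t}(2i\tau\partial_tb+\partial_t^2b)\,\partial_t\overline\varphi+e^{2(\beta+1)t}\nabla_z\psi\cdot\nabla_z\overline\varphi\Big)\,dtdz .
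\]
Let $|\cdot|_2$ be the norm of $\mL^2(dtdz)$. We have $|\partial_tb|_2+|\partial^2_tb|_2\le Cn^{-1}|b|_2$. Since $t\le-n$ on the support of $b$, we also have $|e^{(\beta+1)t}\nabla_z\psi|_2\le Cne^{-n}|b|_2$. So the last integral is at most $Cn^{-1}|b|_2\,e_k(\varphi)^{1/2}$ in modulus, while $e_k(\psi)^{1/2}=(\xi+o(1))|b|_2$. It remains to normalize $\psi$.
\end{proof}

Let $\phi\ne0$ be a smooth solution of $-\Delta_S\phi+\xi\phi=0$ on $\overline S$. Set $u_n:=\psi_n\phi$ and $\delta=2/n$. Then $D(u_n)\ge\|\phi\|^2_{\mL^2(S)}$, so $\|u_n\|$ is bounded below. By (\ref{polar}) and Green's formula on $S$,
\begin{equation}\label{green}
D(u_n,v)=\int_S\phi\,R_n(v^\sigma)\,d\sigma+\int_{\partial S}\partial_\nu\phi\ m_k(\psi_n,v^\sigma)\,d\sigma .
\end{equation}
The first integral is $o(1)\|v\|$ by Lemma \ref{radial}. It remains to choose $\tau$ and $\phi$ so that the second one compensates the surface term of $a_0$.

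\medskip\noindent\textbf{The wedge.} The total contribution of the face $F_j$ to $a_0(u_n,v)$ is
\[
I_j:=\partial_\nu\phi\ m_1(\psi_n,v_j)-c_j\,\phi\ e_{\alpha_j}(\psi_n,v_j),
\]
where $\phi$ and $\partial_\nu\phi$ are evaluated at the corresponding end of $(0,\om)$. We have $I_j=o(1)\|v\|$ in each of the following situations.
\begin{itemize}
\item $\alpha_j=1$ and $\partial_\nu\phi=c_j\tau^2\phi$. Then $I_j=-c_j\phi R_n(v_j)$.
\item $\alpha_j>1$ and $\partial_\nu\phi=0$. Then we use $e_{\alpha_j}(\psi_n)\le\delta^{\alpha_j-1}$.
\item $\alpha_j<1$ and $\phi=0$. Then $c_j\ne0$, and Lemma \ref{radial} gives $\tau^2|m_1(\psi_n,v_j)|\le Ce_1(v_j)^{1/2}\le C\delta^{(1-\alpha_j)/2}\|v\|$.
\end{itemize}

In the case (S3), take $\phi=\sinh(\tau(\om-\theta))$. The condition on $F_2$ holds. The condition on $F_1$ reads $\coth(\om\tau)=c_1\tau$, which has a positive root.

In the case (S2), take $\phi=\cosh(\tau(\om-\theta))-\tilde c_2\tau\sinh(\tau(\om-\theta))$. The condition on $F_2$ holds, and the condition on $F_1$ reads
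\[
\mathcal F(\tau):=1-(c_1+\tilde c_2)\,\tau\coth(\om\tau)+c_1\tilde c_2\,\tau^2=0 .
\]
If $\tilde c_2>0$, then $\mathcal F(1/c_1)=(1+\tilde c_2/c_1)(1-\coth(\om/c_1))<0$ and $\mathcal F(+\infty)=+\infty$. If $\tilde c_2\le0$ and $c_1+\tilde c_2<\om$, then $\mathcal F(0^+)=1-(c_1+\tilde c_2)/\om>0$ and $\mathcal F(+\infty)=-\infty$. In both situations $\mathcal F$ has a positive root, and (\ref{quasi}) follows.

\medskip\noindent\textbf{Codimension $k\ge2$.} Let $0<c<\gamma_k$, and let $\phi$ be the solution equal to $1$ on $\partial S$. Then $\partial_\nu\phi$ is the constant
\[
\Lambda(\xi):=\min_{\eta(0)=1}\int_0^{\pi/2}(\eta'^2+\xi\eta^2)\cos^{k-1}\theta\,d\theta .
\]
The function $\Lambda$ is concave, hence continuous, on $(0,\infty)$. The choice $\eta=e^{-\sqrt\xi\theta}$ gives $\Lambda(\xi)\le\sqrt\xi$, and (\ref{Lambda}) gives $\Lambda(\beta^2)=\gamma_k\beta^2$. So $\Lambda(\xi)=c\xi$ for some $\xi>\beta^2$. For this $\xi$, the last term of (\ref{green}) and the surface term of $a_0$ add up to $-c\int_{\partial S}R_n(v^\sigma)\,d\sigma=o(1)\|v\|$.

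\medskip\noindent\textbf{The thresholds.} Assume finally that $\tilde c_2\le0$ and $c_1+\tilde c_2=\om$, or that $c=\gamma_k$. By the above, $p$ is singular for the impedance $\mu g_+-g_-$ for every $\mu\in(0,1)$. This impedance defines the same space $\mV$, with an equivalent norm. Taking $\mu=1-1/n$, we find a unit vector $u_n$ supported in $B(p,1/n)$ with $|(P-\mu N)(u_n,v)|\le\|v\|/n$ for all $v$. Then $\|Au_n\|\le2/n$, so $p$ is singular.

\subsection{Opposite impedances -- case $\alpha<1$, $d\ge3$}

It remains to treat (S4). Write $\alpha=\alpha_1=\alpha_2$ and set $q(r):=r^{(1-\alpha)/2}\mathsf K_{(1-\alpha)/2}(r)$, where $\mathsf K$ is the modified Bessel function of the second kind. Then $(r^\alpha q')'=r^\alpha q$, and both $q$ and $r^\alpha q'$ are bounded and decay exponentially. With $\delta=1/n$ and $h=1/n^2$, define on $H$
\[
W:=e^{iz_1/h}q(r/h),\qquad\chi_\delta:=\chi(|(r,z)|/\delta),\qquad\psi:=\chi_\delta W .
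\]
We have $\mathrm{div}(r^\alpha\nabla W)=0$ in $H$. By scaling,
\begin{equation}\label{scaling}
e_\alpha(\psi)\ge C^{-1}h^{\alpha-1}\delta^{d-2},\qquad\int_{H\cap B_\delta}r^\alpha\big(|W|^2+r^2|\nabla W|^2\big)\le Ch^{\alpha+1}\delta^{d-2}.
\end{equation}
Let $u:=\mathcal L(\psi,\psi)$, so that $e_\alpha(\psi)\le C\|u\|^2$. For $v\in\mV$ and $\varphi:=v_1-v_2$, we have
\[
a_0(u,v)=D(u,v)-c_1e_\alpha(\psi,\varphi).
\]
The first term is $o(1)\|u\|\|v\|$, because $D(u)=\om e_1(\psi)\le\om\delta^{1-\alpha}e_\alpha(\psi)$. For the second one, we write
\[
e_\alpha(\psi,\varphi)=e_\alpha(W,\chi_\delta\varphi)+\int_Hr^\alpha\nabla\chi_\delta\cdot(W\nabla\overline\varphi-\overline\varphi\nabla W).
\]
By (\ref{jump}), $\varphi$ vanishes at $r=0$, and so $\|(\chi_\delta\varphi)(\eps,\cdot)\|_{\mL^2}\to0$ as $\eps\to0$. Since $r^\alpha\partial_rW$ is bounded, an integration by parts on $\{r>\eps\}$ shows that $e_\alpha(W,\chi_\delta\varphi)=0$. By (\ref{hardy}) and (\ref{scaling}), the remaining integral is at most $C(h/\delta)\,e_\alpha(\psi)^{1/2}e_\alpha(\varphi)^{1/2}$ in modulus. This proves (\ref{quasi}), and completes the proofs of Theorems \ref{thmWedge}, \ref{thmCodim} and \ref{thmC1}.\qed

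\section{The planar problem}\label{SecPlanar}

In this section $g$ is given by (\ref{planar}). Near $O$, the domain is a half-disk, which we may assume to lie in $\{y>0\}$.

\subsection{Proof of Theorem \ref{thmEss} -- essential spectrum}\label{SubEss}

We first check that every point other than $O$ is regular. The points of $(0,1)\times\{0\}$ satisfy (R1), and $g\le0$ near the boundary points outside $[0,1]\times\{0\}$. At $(1,0)$ the boundary is only Lipschitz. We flatten it by a bi-Lipschitz map which sends the segment to the face $F_1$ of a half-plane. This changes each energy by a bounded factor. For $u$ supported in $B_\delta$ and $w=\mathcal L(u_1,u_1)$, we get $N(u-w)=0$ and $P(w)\le Ce_1(u_1)\le C\delta N(u)$. By Lemma \ref{Tco}, this point is regular too.

Let $\lambda\in(-1,1)$ and $\mu=(1+\lambda)/(1-\lambda)>0$. By (\ref{pencil}) and Lemma \ref{local}, $\lambda\in\ess(A)$ if and only if $O$ is singular for the amplitudes $(\mu c_1,c_2)$. By Theorem \ref{thmWedge}, this never happens if $\alpha<1$ and always happens if $\alpha>1$. If $\alpha=1$, it happens exactly when $\mu c_1+c_2\le\pi$, which gives the stated interval.

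Finally, $1\in\ess(A)$ because $Au=u$ on $\mH^1_0(\Om)$. The functions $u_n=\chi(n|(x-\frac12,y)|)$ satisfy $P(u_n)\le C$ and $N(u_n)\ge n/C$. Since $\|(A+1)u_n\|\le2P(u_n)^{1/2}$, we also have $-1\in\ess(A)$.\qed

\subsection{Proof of Theorem \ref{thmLAP} -- limiting absorption}

Let $Q$ be a selfadjoint operator on $\mV$. A bounded operator $T$ is of class $C^1(Q)$ if the form $[T,iQ]$, defined on the domain of $Q$, extends to a bounded operator. These operators form an algebra. We say that $T\in C^2(Q)$ if in addition $[T,iQ]\in C^1(Q)$. We use the following result \cite{Mourre,JMP}; see also \cite[Chap.\,7]{ABG}.

\medskip\noindent\textbf{Mourre's theorem.} \textit{Let $A\in C^2(Q)$ be bounded and selfadjoint, and let $E$ be its spectral projection on an open interval containing $0$. Assume that
\begin{equation}\label{mourre}
E[A,iQ]E\ge\gamma E+\mathcal K
\end{equation}
with $\gamma>0$ and $\mathcal K$ compact. Then, in a neighbourhood of $0$, $A$ has no singular continuous spectrum and finitely many eigenvalues, counted with multiplicity. If $0$ is not an eigenvalue, then $(Q+i)^{-1}(A-\lambda)^{-1}(Q-i)^{-1}$ converges in norm as $\lambda\to0$ with $\pm\mathrm{Im}\,\lambda>0$.}

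\medskip\noindent\textbf{Step 1: the operator $Q$.} Fix $\rho\in(0,1)$ such that $\Om\cap B_\rho$ is a half-disk, and set $t=\ln r$. In this half-disk, the volume energy and the two surface energies are
\begin{equation}\label{strip}
\iint\big(|\partial_tu|^2+|\partial_\theta u|^2+e^{2t}|u|^2\big)\,dtd\theta,\qquad|c_j|\int e^{(\alpha-1)t}|\partial_tu_j|^2\,dt .
\end{equation}
Consider the vector field
\[
Z:=\chi(r/\rho)\,\partial_t\quad\mbox{if }\alpha>1,\qquad\qquad Z:=-\chi(r/\rho)\,t\,\partial_t\quad\mbox{if }\alpha=1 .
\]
In Cartesian coordinates, $Z$ is bounded. Let $\Psi_s$ be its flow, which acts only on $t$, and let $U_su:=u\circ\Psi_s$. Put $q_s:=\Psi_{-s}$. For $|s|\le1/4$ and $t$ near $-\infty$, we have $q_s(t)=t-s$ if $\alpha>1$ and $q_s(t)=e^st$ if $\alpha=1$. After a change of variable, replacing $u$ by $U_su$ replaces the four coefficients $1$, $1$, $e^{2t}$, $e^{(\alpha-1)t}$ of (\ref{strip}) by
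\begin{equation}\label{coef}
1/q_s',\qquad q_s',\qquad e^{2q_s}q_s',\qquad e^{(\alpha-1)q_s}/q_s' .
\end{equation}
For $|s|\le1/4$, these functions and each of their derivatives in $s$ are bounded by constant multiples of $1$, $1$, $e^t$ and $e^{(\alpha-1)t}$ respectively. Moreover $\iint e^t|u|^2\,dtd\theta=\int r^{-1}|u|^2\,dxdy$, and this is a compact form on $\mH^1(\Om)$, since $r^{-1}\in\mL^{3/2}(\Om)$ and $\mH^1(\Om)$ is compactly embedded in $\mL^6(\Om)$.

It follows that $(U_s)$ is a group of bounded operators on $\mV$. It also follows that $A$ and $\mathrm{Id}$ belong to the set $\mathcal S$ of bounded operators $T$ such that $s\mapsto U_s^*TU_s$ is smooth in norm. For $T\in\mathcal S$, let $\dot T$ be the derivative of this map at $s=0$. By the group property, $\dot T\in\mathcal S$. As $s\to0$, $U_su$ tends to $u$ in $\mL^2_{\rm loc}(\Om)$ and $\|U_su\|\to\|u\|$. So the group is strongly continuous. Its generator $G$ satisfies $Gu=Zu$ in $\Om$ for $u$ in its domain.

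Set $M:=\frac12\dot{\mathrm{Id}}$, a bounded selfadjoint operator. For $T\in\mathcal S$ and $u,v$ in the domain of $G$,
\begin{equation}\label{deriv}
(TGu,v)+(Tu,Gv)=(\dot Tu,v).
\end{equation}
With $T=\mathrm{Id}$, this shows that $G-M$ is skew-symmetric. As a bounded perturbation of $G$, it generates a strongly continuous group, which is therefore unitary. Hence $G-M=iQ$ with $Q$ selfadjoint. Now (\ref{deriv}) shows that $\mathcal S\subset C^1(Q)$ and that
\begin{equation}\label{comm}
[A,iQ]=\dot A-AM-MA .
\end{equation}
Since $\dot A$, $A$ and $M$ belong to $\mathcal S$, we obtain $A\in C^2(Q)$.

\medskip\noindent\textbf{Step 2: the estimate (\ref{mourre}).} Assume that for every $n$, (\ref{mourre}) fails for the interval $(-1/n,1/n)$ and $\gamma=1/n$. Then the inequality $([A,iQ]u,u)\ge\|u\|^2/n$ holds on no closed subspace of finite codimension of the corresponding spectral subspace. So we can choose inductively an orthonormal sequence with $\|Au_n\|\le1/n$ and $([A,iQ]u_n,u_n)<1/n$. This is a Weyl sequence, and by (\ref{comm}),
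\begin{equation}\label{neg}
\limsup_{n\to\infty}\,(\dot Au_n,u_n)\le0 .
\end{equation}
By \S\ref{SubEss}, all points other than $O$ are regular. Hence (\ref{cut}) and Lemma \ref{local} imply that $\|\zeta u_n\|\to0$ for every smooth $\zeta$ which vanishes near $O$. If $\delta_n\to0$ slowly enough, we therefore have $\|u_n-\chi(r/\delta_n)u_n\|\to0$. So we may assume that $u=u_n$ is supported in $B_{\delta_n}$. Differentiating (\ref{coef}) at $s=0$, and using $a_0(u)\to0$, we find
\begin{align*}
(\dot Au,u)&=(\alpha-1)\int_\Gamma g|\partial_xu|^2\,dx+o(1)=(\alpha-1)D(u)+o(1)&&\mbox{if }\alpha>1,\\
(\dot Au,u)&=2\iint|\partial_\theta u|^2\,dtd\theta-a_0(u)+o(1)=2\iint|\partial_\theta u|^2\,dtd\theta+o(1)&&\mbox{if }\alpha=1.
\end{align*}
In both cases we shall reach a contradiction with Lemma \ref{Tco}. Let $\langle u\rangle:=\pi^{-1}\int_0^\pi u\,d\theta$ be the angular mean of $u$. It satisfies $\pi e_1(\langle u\rangle)\le D(u)$.

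Assume that $\alpha>1$. Then (\ref{neg}) gives $D(u)\to0$. Take $w:=(1-\theta/\pi)(u-\langle u\rangle)$. This function vanishes on $F_2$, and the Poincar\'e inequality in $\theta$ gives $P_0(w)=D(w)\le CD(u)\to0$. The trace of $u-w$ on $F_1$ is $\langle u\rangle$, so $N_0(u-w)\le c_1e_1(\langle u\rangle)\to0$. This contradicts Lemma \ref{Tco}.

Assume that $\alpha=1$, and let $|\cdot|_2$ be the norm of $\mL^2(\R,dt)$. Now (\ref{neg}) gives $\iint|\partial_\theta u|^2\to0$, and hence $|u_j-\langle u\rangle|_2\to0$ for $j=1,2$. Fix $\eps\in(0,1)$ with $3\eps<c_1$. Let $J$ be the convolution in $t$ with a smooth, even, nonnegative function of integral one supported in $(-\eps,\eps)$. The operator $\partial_tJ$ is bounded on $\mL^2(\R)$, so $|\partial_tJ(u_j-\langle u\rangle)|_2\to0$. The radial functions $v:=J^2\langle u\rangle$ are bounded in $\mV$ and have shrinking supports. Therefore
\[
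o(1)=a_0(u,v)=\int_\R\partial_tJ\big(\pi\langle u\rangle-c_1u_1-c_2u_2\big)\,\overline{\partial_tJ\langle u\rangle}\,dt=(\pi-c_1-c_2)\,|\partial_tJ\langle u\rangle|_2^2+o(1).
\]
Since $c_1+c_2\ne\pi$, we deduce that $|\partial_tJ\langle u\rangle|_2\to0$, and then that $|\partial_tJu_1|_2\to0$. Take $w:=\max(1-\theta/\eps,0)\,(u_1-Ju_1)$. Then $N_0(u-w)=c_1|\partial_tJu_1|_2^2\to0$. Using $|u_1-Ju_1|_2\le\eps|\partial_tu_1|_2$, we also get
\[
P_0(w)=\frac\eps3|\partial_t(u_1-Ju_1)|_2^2+\frac1\eps|u_1-Ju_1|_2^2\le3\eps\,|\partial_tu_1|_2^2=\frac{3\eps}{c_1}N_0(u).
\]
This again contradicts Lemma \ref{Tco}. So (\ref{mourre}) holds, and Mourre's theorem gives (i).

\medskip\noindent\textbf{Step 3: convergence.} Let $\iota:\mV\to\mL^2(\Om)$ be the embedding. By (\ref{pencil}), $u^\mu=(1-\lambda)(A-\lambda)^{-1}\iota^*f$. As $\mu\to1$ we have $\lambda\to0$, and $\mathrm{Im}\,\lambda$ has the sign of $\mathrm{Im}\,\mu$. Since $Z$ is a bounded vector field, $\|\iota Gu\|_{\mL^2(\Om)}\le C\|u\|$ on the domain of $G$. Hence $\iota=T_0(Q+i)^{-1}$ with $T_0$ bounded, and $\iota^*=(Q-i)^{-1}T_0^*$. By Mourre's theorem, $\iota(A-\lambda)^{-1}\iota^*$ converges in norm. This defines $u^\pm$, independently of $\rho$.

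Now let $\zeta$ be smooth and vanish near $O$. Choose $\rho$ so small that $\zeta=0$ in $B_\rho$. Then $\zeta G=0$, so multiplication by $\zeta$ has the form $T_1(Q+i)^{-1}$ with $T_1$ bounded on $\mV$. Thus $\zeta u^\mu$ converges in $\mV$, and its limit is $\zeta u^\pm$. If $v\in\mV$ vanishes near $O$, we take $\zeta=1$ near its support and pass to the limit in $P(\zeta u^\mu,v)-\mu N(\zeta u^\mu,v)=\int_\Om f\overline v$. This proves (ii).\qed

\section{Concluding remarks}\label{SecConcl}

Bounded terms of order zero, in $\Om$ or on $\partial\Om$, are compact perturbations. So the Fredholm criteria above also hold for the Helmholtz equation and for the condition $\partial_\nu u=-\eps\,\partial_x(g\partial_xu)+\eps gu$, which is derived in \cite[\S1]{BC} for a slightly deformed boundary. By Theorem \ref{thmC1}, if the profile $g$ is smooth and takes both a positive value and the value zero on the open segment, this model is not Fredholm for any $\eps>0$.

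Some questions remain. Theorem \ref{thmLAP} is proved only for the planar problem, and it excludes the threshold $\alpha=1$, $c_1+c_2=\pi$. It selects the solutions $u^\pm$ by a limit, and we have not characterized them by an explicit radiation condition at $O$. Injectivity holds outside a set of isolated amplitudes, but we do not know whether it holds for a prescribed amplitude. Finally, the convergence of finite element approximations, another question raised in \cite{BC}, is not addressed here.

\begin{thebibliography}{99}
\bibitem{ABG} W.O. Amrein, A. Boutet de Monvel, V. Georgescu. \textit{$C_0$-groups, commutator methods and spectral theory of $N$-body Hamiltonians}. Birkh\"auser, 1996.
\bibitem{BDHV} V. Bonnaillie-No\"el, M. Dambrine, F. H\'erau, G. Vial. On generalized Ventcel's type boundary conditions for Laplace operator in a bounded domain. \textit{SIAM J. Math. Anal.} 42, 2010.
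\bibitem{BCC12} A.-S. Bonnet-Ben Dhia, L. Chesnel, P. Ciarlet Jr. T-coercivity for scalar interface problems between dielectrics and metamaterials. \textit{ESAIM Math. Model. Numer. Anal.} 46, 2012.
\bibitem{BCC13} A.-S. Bonnet-Ben Dhia, L. Chesnel, X. Claeys. Radiation condition for a non-smooth interface between a dielectric and a metamaterial. \textit{Math. Models Methods Appl. Sci.} 23, 2013.
\bibitem{BCZ} A.-S. Bonnet-Ben Dhia, P. Ciarlet Jr., C.M. Zw\"olf. Time harmonic wave diffraction problems in materials with sign-shifting coefficients. \textit{J. Comput. Appl. Math.} 234, 2010.
\bibitem{BZ} E. Bonnetier, H. Zhang. Characterization of the essential spectrum of the Neumann--Poincar\'e operator in 2D domains with corner via Weyl sequences. arXiv:1702.08127.
\bibitem{BC} L. Bourgeois, L. Chesnel. Generalized impedance boundary conditions with vanishing or sign-changing impedance. arXiv:2309.13350.
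\bibitem{CCH} M. Chamaillard, N. Chaulet, H. Haddar. Analysis of the factorization method for a general class of boundary conditions. arXiv:1309.3854.
\bibitem{ELS} M.J. Esteban, M. Lewin, \'E. S\'er\'e. Domains for Dirac--Coulomb min-max levels. arXiv:1702.04976.
\bibitem{JMP} A. Jensen, \'E. Mourre, P. Perry. Multiple commutator estimates and resolvent smoothness in quantum scattering theory. \textit{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 41, 1984.
\bibitem{KP} M. Kachanovska, \'E. Peillon. Limiting absorption principle for a hybrid resonance in a two-dimensional cold plasma. arXiv:2510.15153.
\bibitem{Mourre} \'E. Mourre. Absence of singular continuous spectrum for certain self-adjoint operators. \textit{Comm. Math. Phys.} 78, 1981.
\bibitem{NP} S.A. Nazarov, N. Popoff. Self-adjoint and skew-symmetric extensions of the Laplacian with singular Robin boundary condition. arXiv:1711.09654.
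\bibitem{Ola} P. Ola. Remarks on a transmission problem. \textit{J. Math. Anal. Appl.} 196, 1995.
\bibitem{Perfekt} K.-M. Perfekt. Plasmonic eigenvalue problem for corners: limiting absorption principle and absolute continuity in the essential spectrum. arXiv:1911.12294.
\bibitem{Yafaev} D. Yafaev. Sharp constants in the Hardy--Rellich inequalities. \textit{J. Funct. Anal.} 168, 1999.
\end{thebibliography}
\end{document}
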